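\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\eps{\varepsilon}
\def\M{\operatorname{Mat}}
\def\diag{\operatorname{diag}}
\def\ran{\operatorname{ran}}
\def\Id{\operatorname{Id}}

\begin{document}

\title[Definite representations of cubic surfaces]{Definite determinantal representations of cubic surfaces and their powers}
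\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the definite determinantal representations of all powers $F^r$ of an irreducible real cubic form in four variables, with arbitrary singularities, by real symmetric, complex hermitian and quaternionic hermitian matrices. If the surface is smooth and hyperbolic, the classes of definite hermitian representations of $F^r$ correspond to the quadruples of subspaces of $\CC^r$ up to unitary equivalence. They form $(r+1)^4$ connected components, and $r=1$ gives the $16$ representations found by Buckley and Ko\v sir. For a singular hyperbolic surface that is not a cone the number of components is $(mr+1)(r+1)^k$, where $m$ and $k$ are read off from the singularities. For a smooth hyperbolic cubic threefold the definite hermitian representations correspond to the unitary representations of the free group on five generators.
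\end{abstract}

\maketitle

\section{Introduction}

This paper is about the definite determinantal representations of a real cubic form $F$ and of its powers. Buckley and Ko\v sir \cite{BK} proved that a smooth real cubic surface has exactly $16$ nonequivalent definite representations if it is of Segre type $F_5$, and none otherwise. Our first aim is to extend this theorem to singular surfaces and, at the same time, to all the powers $F^r$.

Let $\KK$ be $\RR$, $\CC$ or the quaternions $\HH$. A \emph{definite representation} of $F^r$ over $\KK$ is a self-adjoint $3r\times3r$ matrix $M$ of linear forms with coefficients in $\KK$, positive definite at some real point $e$, whose determinant is a constant multiple of $F^r$. (Over $\HH$ we use the Moore determinant.) As in \cite{BK}, $M$ is \emph{equivalent} to $XMY$ for invertible constant matrices $X,Y$. We write $\cD_r(F,\KK)$ for the space of equivalence classes. It is empty unless $F$ is \emph{hyperbolic} with respect to some $e$, which means that $F(e)\ne0$ and every real line through $e$ meets $F=0$ in real points only. The smooth hyperbolic cubic surfaces are those of type $F_5$.

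\begin{theorem}\label{thm1}
Let $S\subset\PP^3$ be a surface defined by an irreducible hyperbolic cubic form $F$, and suppose that $S$ is not a cone. The singular points of $S$ are real points of types $A_{2\mu_j-1}$ and at most one pair of conjugate points of type $A_{m-1}$, where $m\in\{2,3\}$. Put $m=0$ if there is no such pair, and put
$$k=4-m-\sum_j\mu_j.$$
For every $r\ge1$ and $\KK=\RR,\CC,\HH$, the space $\cD_r(F,\KK)$ is homeomorphic to the space of tuples $(G;J_1,\ldots,J_k)$ up to simultaneous unitary conjugation, where
\begin{itemize}
\item $J_i\in\M_r(\KK)$, $J_i^*=-J_i$ and $J_i^2=-\Id$,
\item $G\in\M_r(\KK)[\zeta]$ is monic of degree $m$ and $G^*G=(\zeta^2+1)^m\Id$.
\end{itemize}
These homeomorphisms respect direct sums.
\end{theorem}

Here $G^*$ is obtained by taking the adjoint of each coefficient. Cones are dealt with in Remark~\ref{cones}. Over $\CC$ a matrix $J_i$ is the same thing as a subspace of $\CC^r$. So for a smooth surface $\cD_r(F,\CC)$ is the space of quadruples of subspaces of $\CC^r$ modulo $U(r)$, and $16$ is the number of quadruples of subspaces of $\CC$.

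\begin{corollary}\label{count}
In the situation of Theorem~\ref{thm1}, $\cD_r(F,\CC)$ has exactly $(mr+1)(r+1)^k$ connected components. The form $F$ itself has exactly $(m+1)2^k$ nonequivalent definite hermitian representations:
\begin{center}
\begin{tabular}{||c|ccccc||}\hline
$\sum\mu_j$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
no nonreal singular points & $16$ & $8$ & $4$ & $2$ & $1$\\
a conjugate pair of type $A_1$ & $12$ & $6$ & $3$ & &\\
a conjugate pair of type $A_2$ & $8$ & $4$ & & &\\ \hline
\end{tabular}
\end{center}
If $S$ is smooth, then $\cD_r(F,\RR)$ is empty for odd $r$ and has $8$ components for even $r$, while $\cD_r(F,\HH)$ is connected.
\end{corollary}

Our second aim is the same classification one dimension higher.

\begin{theorem}\label{thm2}
Let $F$ be a hyperbolic cubic form that defines a smooth threefold in $\PP^4$. No odd power of $F$ has a definite hermitian representation, and $\cD_{2r}(F,\CC)$ is homeomorphic to $U(r)^5$ modulo simultaneous conjugation. These homeomorphisms respect direct sums.
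\end{theorem}

Both theorems follow from Theorem~\ref{algebra}, which computes the $C^*$-algebra of $F$ and so covers representations by bounded operators as well. Five variables is the natural limit, since there are hyperbolic cubics in six variables no power of which has a definite representation \cite{BKSSS}. We do not treat reducible surfaces, singular threefolds or indefinite representations.

We recall the earlier work. Without the condition of self-adjointness, the $3\times3$ representations of singular cubic surfaces are described in \cite[\S9.3]{dolgachev}. Representations of powers correspond to Ulrich bundles, which were studied on cubic surfaces and threefolds in \cite{CH,LMS}. Vinnikov \cite{vinnikov} classified the definite representations of smooth plane curves. Netzer and Thom \cite{NT} attached a generalized Clifford algebra to a hyperbolic form and used it to classify definite representations of powers of quadrics. For a singular hyperbolic cubic surface the existence of one definite hermitian representation follows from \cite{BK} by a limit argument \cite{HK,saunderson}. Recently Netzer \cite{netzer} constructed definite quaternionic representations of certain cubic threefolds with five real nodes, and deduced that cubic hyperbolicity cones in five variables are spectrahedral. We know of no earlier classification of the definite representations of $F^r$, $r>1$, for a smooth cubic surface or threefold.

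Our method is to carry representations along a path of cubics. For plane curves and $r=1$ such a lifting of paths was used by Leykin and Plaumann \cite{LP}. We lift by a differential equation that is the same for all $r$, and we follow it into a node. The equation comes from the complex of a matrix factorization in the sense of Eisenbud \cite{eisenbud}.

The paper is organized as follows. The second section introduces the $C^*$-algebra of a cubic. In the third section we find all definite representations explicitly when the surface has a real singular point. The fourth section contains the deformation theorem. We apply it to the remaining surfaces in section $5$ and to threefolds in section $6$.

\section{The $C^*$-algebra of a cubic form}

Let $F\in\RR[z_0,\ldots,z_n]$ be a cubic form and $e$ a real point with $F(e)\neq0$. We scale $F$ so that $F(e)=1$. The roots of
$$\chi_z(\lambda)=F(\lambda e-z)=\lambda^3-\tau_1(z)\lambda^2+\tau_2(z)\lambda-F(z)$$
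are the \emph{eigenvalues} of $z$. We use three standard facts about forms that are hyperbolic with respect to $e$.
\begin{itemize}
\item[(H1)] The points with positive eigenvalues form a convex cone. It is a component of $\{F\ne0\}$, and $F$ is hyperbolic with respect to each of its points \cite{garding}. If $F$ is irreducible, every direction of hyperbolicity lies in this cone or in its negative \cite{kummer}.
\item[(H2)] A real point is singular if and only if $0$ is a multiple eigenvalue, and it is a vertex if and only if all its eigenvalues vanish. (This is immediate from the normal form $z_0^3-3b(x)z_0+2c(x)$ with $c^2\le b^3$; see \cite[\S1]{netzer}.)
\item[(H3)] The hyperbolic forms with $F(e)>0$ and without real singular points form an open connected set \cite{nuij}.
\end{itemize}

All $C^*$-algebras are real and unital, homomorphisms are unital, and $\cB*\cB'$ is the full unital free product. A \emph{symmetry} is a self-adjoint unitary.

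\begin{definition}
An \emph{$F$-pencil} in a $C^*$-algebra $\cC$ is a linear form $M(z)$ with self-adjoint coefficients in $\cC$ such that $M(e)=1$ and $\chi_z(M(z))=0$ for all $z$. We denote by $\cA_F$ the universal $C^*$-algebra generated by the coefficients of an $F$-pencil.
\end{definition}

It exists because $\|M(z)\|$ is bounded by the largest modulus of an eigenvalue of $z$. It is the enveloping $C^*$-algebra of the real form of the algebra in \cite{NT}. Pencils of quadratic forms are defined in the same way, and the next lemma holds for them too.

\begin{lemma}\label{pencil}
For a linear form $M$ with self-adjoint coefficients and $M(e)=1$ the following are equivalent:
\begin{itemize}
\item[(a)] $M$ is an $F$-pencil,
\item[(b)] $MN=F$ for some polynomial $N$ with coefficients in $\cC$,
\item[(c)] $M(z)$ is invertible for every real $z$ with $F(z)\neq0$.
\end{itemize}
\end{lemma}

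\begin{proof}
If (a) holds, then $N=M^2-\tau_1M+\tau_2$ satisfies $MN=NM=F$. A self-adjoint element with a right inverse is invertible, so (b) implies (c). If (c) holds, the spectrum of $M(z)$ consists of roots of $\chi_z$, and (a) follows from the spectral theorem.
\end{proof}

If $e'$ lies in the cone of (H1), then $M(e')$ is positive by (c). The map $M\mapsto M(e')^{-1/2}MM(e')^{-1/2}$ is a bijection from the pencils normalized at $e$ to those normalized at $e'$. Hence for an irreducible hyperbolic $F$ the algebra $\cA_F$ does not depend on the direction of hyperbolicity.

Let $F$ be irreducible. By (b), the determinant of a matrix $F$-pencil is a power of $F$. So such a pencil is a definite representation, and its existence forces $F$ to be hyperbolic. Conversely, by (H1) and (c), every definite representation is equivalent to an $F$-pencil. Equivalent $F$-pencils are similar, and so, by polar decomposition, unitarily conjugate. Therefore
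\begin{equation}\label{homs}
\cD_r(F,\KK)=\operatorname{Hom}(\cA_F,\M_{3r}(\KK))/\text{unitary conjugation},
\end{equation}
and we give the left side the compact topology of the right side.

For a monic real polynomial $f\geq 0$ let $\cB(f)$ be the universal $C^*$-algebra generated by the coefficients of a monic polynomial $G(\zeta)$ with $G^*G=f$. Since $G(\zeta)$ is invertible for large $\zeta$, also $GG^*=f$. Put $\cB_m=\cB((\zeta^2+1)^m)$. Thus $\cB_0=\RR$, and $\cB_1$ is generated by one element $J$ with $J^*=-J$, $J^2=-1$. Let $\cT=C(S^1,\RR)$, the universal algebra generated by commuting self-adjoint $a,b$ with $a^2+b^2=1$.

\begin{theorem}\label{algebra}
{\rm(i)} In the situation of Theorem~\ref{thm1}, $\cA_F\cong\M_3(\cB_m*\cB_1^{*k})$.

{\rm(ii)} In the situation of Theorem~\ref{thm2}, $\cA_F\cong\M_3(\HH)\otimes\cT^{*5}$.
\end{theorem}

The homeomorphisms of Theorems~\ref{thm1} and~\ref{thm2} follow from this and \eqref{homs}, because the complexification of the algebra in (ii) is the algebra of $6\times6$ matrices over the full $C^*$-algebra of the free group on five generators. The statement about singularities is proved along with (i).

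We need two more lemmas. The first is a case of the classical Blaschke--Potapov factorization.

\begin{lemma}\label{factor}
{\rm(a)} If $f=(\zeta-a)^2f_1$ with $a\in\RR$, then $\cB(f)\cong\cB(f_1)$.

{\rm(b)} If $f=(\zeta^2+1)f_1$ with $f_1(i)\ne0$, then $\cB(f)\cong\cB_1*\cB(f_1)$.
\end{lemma}

\begin{proof}
In (a) we have $G(a)^*G(a)=0$, so $G$ is divisible by $\zeta-a$.

For (b) we show that $G=(\zeta+J)G_1$ for a unique $J$ with $J^*=-J$, $J^2=-1$, and that $J$ lies in the $C^*$-algebra generated by the coefficients of $G$. Represent this algebra on a Hilbert space and complexify. A dot denotes the derivative. Differentiating $GG^*=f$ at $i$ gives
$$E:=G(i)\dot G^*(i)/\dot f(i)=1-\dot G(i)G^*(i)/\dot f(i).$$
So $E$ is the identity on $\ker G^*(i)$, and $\ker G^*(i)\supset\ran G(i)\supset\ran E$. Hence $E$ is an idempotent with range
$$\ran G(i)=\ker G^*(i)=(\ran G(-i))^\perp.$$
Its range projection $P=E(E+E^*-1)^{-1}$ satisfies $P+\overline P=1$, so $J=i(2P-1)$ is real. The polynomial $(\zeta-J)G$ vanishes at $\pm i$ and thus equals $(\zeta^2+1)G_1$. This gives $G=(\zeta+J)G_1$ and $G_1^*G_1=f_1$. In any such factorization $G_1(i)$ is invertible, so $\ran G(i)$ is the $i$-eigenspace of $J$. This proves uniqueness.
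\end{proof}

Now let $F$ be hyperbolic and let $p$ be a real singular point that is not a vertex. By (H2) we can scale $p$ so that its eigenvalues are $0,0,1$, and we always do so. Write $z=tp+y$ with $y$ in a hyperplane through $e$. Then
$$F=tq(y)+c(y),\qquad q(e)=c(e)=1.$$
The form $q=\lim_{t\to\infty}F/t$ is hyperbolic, so $q=y_0^2-y_1^2-\cdots-y_h^2$ in suitable coordinates with $e=(1,0,\ldots,0)$. The point $p$ is a \emph{node} if $h=n-1$.

\begin{lemma}\label{clifford}
For an $F$-pencil $M$ the element $\Theta=1-M(p)$ is a projection, and $\Theta M\Theta=y_0\Theta+\sum_{i=1}^hy_i\sigma_i$ with pairwise anticommuting symmetries $\sigma_i$ of $\Theta\cC\Theta$.
\end{lemma}

\begin{proof}
The spectrum of $M(p)$ lies in $\{0,1\}$. So $N(p)=M(p)^2-M(p)=0$ and $N=tN_1(y)+N_0(y)$. The coefficients of $t^2$ in $MN=NM=F$ give $N_1=\Theta N_1\Theta$. The coefficient of $t$ then gives $\Theta M\Theta N_1=q\Theta$. Thus $\Theta M\Theta$ is a $q$-pencil, that is, $(\Theta M\Theta-y_0\Theta)^2=(y_1^2+\cdots+y_h^2)\Theta$.
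\end{proof}

We call $(\Theta;\sigma_1,\ldots,\sigma_h)$ the \emph{Clifford system} of $M$ at $p$.

\section{Cubic surfaces with a real singular point}\label{realsing}

\begin{proposition}\label{real}
Theorem~\ref{algebra}{\rm(i)} and the description of the singularities in Theorem~\ref{thm1} hold if $S$ has a real singular point $p$.
\end{proposition}

\begin{proof}
Every hyperbolic cubic form in four variables has a definite $3\times3$ hermitian representation \cite[Cor.~12.10]{HK}. We refer to it as the scalar case; there $M(p)$ has rank one.

Let $M$ be any $F$-pencil, acting on a real Hilbert space. With respect to the ranges $W$ of $M(p)$ and $W'$ of $\Theta$ we have
$$M=\begin{pmatrix}t+a(y)&b(y)^*\\ b(y)&X(y)\end{pmatrix},\qquad b(e)=0.$$
By Lemma~\ref{clifford}, $\widetilde X=2y_0-X$ satisfies $X\widetilde X=q$. If $q(y)\ne0$, Lemma~\ref{pencil}(c) shows that the spectrum of the self-adjoint operator $a-b^*X^{-1}b$ is contained in $\{c/q\}$. So the Schur complement of $X$ is $F/q$, and
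$$FM^{-1}=\begin{pmatrix}q&-b^*\widetilde X\\ -\widetilde Xb& t\widetilde X+(c\widetilde X+\widetilde Xbb^*\widetilde X)/q\end{pmatrix}.$$
By Lemma~\ref{pencil}(b), the $F$-pencils are therefore given exactly by a $q$-pencil $X$ and a linear $b$ with $b(e)=0$ such that
\begin{equation}\label{divis}
q\mid c+b^*\widetilde Xb\qquad\text{and}\qquad q\mid c\widetilde X+\widetilde Xbb^*\widetilde X.
\end{equation}
The entry $a$ is the first of the two quotients.

If $q=y_0^2$, the scalar case shows that $y_0$ divides $c$, and $F$ is reducible. So $q$ has rank $3$ or $2$. Put $u=y_0+y_1$, $v=y_0-y_1$ and $w=y_2$.

\emph{Rank $3$.} Here $q=uv-w^2$. The symmetries $\sigma_1,\sigma_2$ generate $\M_2(\RR)$, so we can write $W'=W_1\oplus W_1$ with
\begin{equation}\label{pauli}
\sigma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad X=\begin{pmatrix}u&w\\w&v\end{pmatrix}.
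\end{equation}
On the conic $(u,v,w)=(\zeta^2,1,-\zeta)$ we have $\widetilde X=\nu\nu^t$ with $\nu=(1,\zeta)^t$. The entries of $b$ are $b_i=\alpha_i(u-v)+\beta_iw$, and on the conic
$$G:=\nu^tb=\alpha_2\zeta^3+(\alpha_1-\beta_2)\zeta^2-(\beta_1+\alpha_2)\zeta-\alpha_1.$$
So $b$ corresponds bijectively to a polynomial $G$ of degree at most $3$ with coefficients $W\to W_1$. Conditions \eqref{divis} say that
$$G^*G=f,\qquad GG^*=f,\qquad\text{where }f(\zeta)=-c(\zeta^2,1,-\zeta).$$
Here $f\neq0$ since $F$ is irreducible, and $f\ge0$ by the scalar case. After a rotation in $y_1,y_2$ the degree of $f$ is $6$. The leading coefficient of $G$ is then a positive multiple of a unitary $W\to W_1$, which we use to identify the two spaces. The resulting matrix units lie in the $C^*$-algebra generated by $M$. Hence $\cA_F\cong\M_3(\cB(f))$, with $f$ scaled to be monic.

The singular points other than the node $p$ correspond to the multiple roots of $f$, a root of multiplicity $j\ge2$ giving a point of type $A_{j-1}$ \cite[Lemma~2]{BW}. The real roots have even multiplicity, and there is at most one pair of multiple nonreal roots. So the singularities are as stated, and $f$ has $k$ pairs of simple roots. A real affine substitution moves any nonreal pair to $\pm i$. Lemma~\ref{factor} now gives $\cB(f)\cong\cB_m*\cB_1^{*k}$.

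\emph{Rank $2$.} Here $q=uv$, and $X=\diag(u,v)$ on $W'=W_1\oplus W_2$. The first condition in \eqref{divis} says that $uv$ divides $c+vb_1^*b_1+ub_2^*b_2$. By the scalar case,
$$c(0,v,w)=-vf_1(v,w),\qquad c(u,0,w)=-uf_2(u,w)$$
with positive semidefinite quadratic forms $f_i$. They are nonzero since $F$ is irreducible. The forms $G_1=b_1(0,v,w)$ and $G_2=b_2(u,0,w)$ determine $b$ and are otherwise arbitrary, and \eqref{divis} says that $G_i^*G_i=f_i$ and $G_iG_i^*=f_i$. As before we identify $W$ with $W_1$ and $W_2$. Lemma~\ref{factor} gives $\cA_F\cong\M_3(\cB_1^{*k'})$, where $k'$ is the number of definite forms among $f_1,f_2$.

It remains to check that $k'=k$. After a shift of $t$,
$$F=tuv-vf_1(v,w)-uf_2(u,w).$$
Let $\gamma_i$ be the coefficient of $w^2$ in $f_i$. If $\gamma_i=0$, then $f_i$ does not involve $w$. So $\gamma_1,\gamma_2$ are not both zero, as $S$ is not a cone. If both are nonzero, the local equation at $p$ is $(u-\gamma_1w^2)(v-\gamma_2w^2)-\gamma_1\gamma_2w^4$ plus terms of higher weight, so $p$ has type $A_3$. If $\gamma_1=0$, the local equation is $u(v-f_2)-\gamma v^3$ with $\gamma\gamma_2\ne0$, so $p$ has type $A_5$; the case $\gamma_2=0$ is symmetric. Any other singular point has exactly one of $u,v$ equal to zero. In the chart $v=1$ the equation is $u(t-f_2)-f_1(1,w)$. There is a singular point in this chart precisely when $\gamma_1\neq0$ and $f_1$ is not definite, and it is a single real node. The same holds in the chart $u=1$. Thus $m=0$ and $k'=4-\sum\mu_j$.
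\end{proof}

\begin{example}
The surface $F=tuv-v(v^2+w^2)-u(u^2+w^2)$ has one singular point, of type $A_3$. Every definite representation of $F^r$ is equivalent to
$$\begin{pmatrix}t&v-wJ_1&u-wJ_2\\ v+wJ_1&u&0\\ u+wJ_2&0&v\end{pmatrix}$$
for a pair $J_1,J_2$ that is unique up to simultaneous unitary conjugation. The four definite hermitian representations of $F$ are given by $J_1=\pm i$, $J_2=\pm i$.
\end{example}

\section{Deformations of definite representations}

In this section $2\le n\le4$, and $F_0$ is a cubic form in $n+1$ variables that is hyperbolic with respect to $e$, with $F_0(e)=1$ and with finitely many complex singular points. We fix a real cubic form $\Delta$ and put $F_\eps=F_0-\eps\Delta$. The family is \emph{trivial} at a singular point $P$ of $F_0$ if $\Delta$ lies in the ideal generated by the $\partial F_\eps/\partial z_i$ in the local ring of $\PP^n\times\mathbb{A}^1$ at $(P,0)$.

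For a real node $p$ of $F_0$ let $\cA_{F_0}\langle p\rangle$ be the universal $C^*$-algebra generated by an $F_0$-pencil and one more element $\Sigma$ with
$$\Sigma^*=\Sigma=\Theta\Sigma\Theta,\qquad\Sigma^2=\Theta,\qquad\Sigma\sigma_i=-\sigma_i\Sigma,$$
where $(\Theta;\sigma_i)$ is the Clifford system at $p$.

\begin{theorem}\label{deform}
{\rm(a)} If the family is trivial at every singular point, then $\cA_{F_\eps}\cong\cA_{F_0}$ for small $|\eps|$.

{\rm(b)} Suppose that the family is trivial at every singular point except one real node $p$, and that $\Delta(p)>0$. Then $\cA_{F_\eps}\cong\cA_{F_0}\langle p\rangle$ for small $\eps>0$. The image of the universal $F_\eps$-pencil is continuous in $\eps$ and tends to the $F_0$-pencil as $\eps\to0$.
\end{theorem}

Let $B=\RR\{s\}$ be the ring of convergent power series. Put $\eps=s$ in case (a) and $\eps=s^2$ in case (b), and let $F=F_\eps/F_\eps(e)\in B[z]$. We choose a real line $\Lambda$ through $e$. In case (a) it meets $F_0=0$ in three distinct points, and in case (b) it passes through $p$. Take coordinates $z_0,z_1,x=(x_1,\ldots,x_{n-1})$ in which $e=(1,0,0)$ and the ideal of $\Lambda$ is $I=(x_1,\ldots,x_{n-1})$. In case (b) we also arrange that
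$$p=(0,1,0),\qquad F_0=z_1(z_0^2-|x|^2)+c(z_0,x).$$
Then $p$ is the only singular point on $\Lambda$.

\begin{lemma}\label{hensel}
There are linear forms $\ell_j\equiv z_0+\lambda_jz_1\pmod I$ over $B$, $j=1,2,3$, such that $F\equiv\ell_1\ell_2\ell_3\pmod{I^2}$. In case {\rm(a)} the values $\lambda_j(0)$ are distinct. In case {\rm(b)} we have $\ell_1\equiv\ell_2\equiv z_0\pmod s$, $\lambda_3(0)=1$, and $\lambda_1-\lambda_2$ is $s$ times a unit.
\end{lemma}

\begin{proof}
Put $z_1=1$ and regard $F$ as a monic polynomial in $z_0$ over the henselian local ring $B[x]/I^2$. In case (a) it splits by Hensel's lemma. In case (b) it is $z_0^2(z_0+1+\text{a linear form in }x)$ modulo $s^2$. Hence $F=\ell_3\cdot(z_0^2+2\alpha z_0+\beta)$ with $\alpha,\beta\in(s^2)$. Evaluating at $p$ shows that $\alpha^2-\beta$ is $s^2$ times a unit with constant term $\Delta(p)>0$. So $\alpha^2-\beta=s^2\rho^2$ for a unit $\rho$, and we take $\ell_{1,2}=z_0+\alpha\pm s\rho$. Finally we homogenize.
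\end{proof}

Write $F\equiv\ell_1\ell_2\ell_3+z_0\phi_0(x)+z_1\phi_1(x)\pmod{I^3}$. In case (b), $\phi_1\equiv-|x|^2\pmod s$. Let $\Pi_1,\Pi_2,\Pi_3$ be orthogonal idempotents with sum $1$, let $Y$ be linear in $x$, and put
$$L=\sum_j\ell_j\Pi_j,\qquad M=L+Y,\qquad R=\chi_z(M).$$
We write $Y_{jl}=\Pi_jY\Pi_l$, and likewise for other elements. Expanding $\prod_j(L+Y-\ell_j)$ in powers of $Y$ gives, modulo $I^3$,
\begin{equation}\label{expand}
\begin{split}
R_{jl}\equiv{}&\delta_{jl}\Big(\prod_{i\ne j}(\ell_j-\ell_i)\,Y_{jj}+z_1(\lambda_j\phi_0-\phi_1)\Pi_j\Big)\\
&+\sum_i(\ell_j+\ell_i+\ell_l-\ell_1-\ell_2-\ell_3)Y_{ji}Y_{il}.
\end{split}
\end{equation}
For a small real $s$, a \emph{framed pencil at $s$} in a $C^*$-algebra consists of projections $\Pi_j$ and a self-adjoint $Y$ as above, with $Y_{jj}=0$ for all $j$ and $R=0$.

\begin{lemma}\label{frames}
If the $\lambda_j(s)$ are distinct, the universal algebra of a framed pencil at $s$ is $\cA_{F_\eps}$. In case {\rm(b)} at $s=0$ it is $\cA_{F_0}\langle p\rangle$.
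\end{lemma}

\begin{proof}
In the first case the $\Pi_j$ must be the spectral projections of the coefficient of $z_1$ in the pencil. They determine $Y=M-L$, and \eqref{expand} modulo $I^2$ forces $Y_{jj}=0$. In the second case $\Pi_3=M(p)$ and $\Pi_1+\Pi_2=\Theta$. Again $Y_{33}=0$ is automatic. Since $\Theta Y\Theta=\sum x_i\sigma_i$, the conditions $Y_{11}=Y_{22}=0$ say that $\Sigma=\Pi_1-\Pi_2$ anticommutes with the $\sigma_i$.
\end{proof}

Let $T$ be the $B$-algebra with involution generated by self-adjoint orthogonal idempotents $\Pi_j$ with sum $1$ and by the self-adjoint coefficients of $Y$, subject only to $Y_{jj}=0$. Let $\partial$ be the derivation of $T$ that extends $d/ds$ and kills the generators. By \eqref{expand}, in $T[z]$ we have
\begin{equation}\label{orders}
R,\ \partial R\in I^2T[z],\qquad R_{12},\ (\partial R)_{12}\in I^3T[z].
\end{equation}
Let $C$ be the quotient of $T$ by the ideal generated by the coefficients of $R$. We denote by $R'[V]$ the derivative of $M\mapsto\chi_z(M)$ in the direction $V$.

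\begin{proposition}\label{field}
There is a self-adjoint $V\in C[z]$, linear in $x$, with $V_{jj}=0$ for all $j$ and
\begin{equation}\label{lift}
\partial R+R'[V]=0\quad\text{in }C[z].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a complex of sheaves.} On $\PP^n_B$ let $\cO_C=C\otimes_B\cO$, and let $\cI\subset\cO_C$ be the ideal generated by $I$. Define a sheaf of graded algebras of $2\times2$ matrices by
$$\cH^{2j}=\begin{pmatrix}\cO_C(3j)&0\\0&\cO_C(3j)\end{pmatrix},\qquad
\cH^{2j+1}=\begin{pmatrix}0&\cO_C(3j+1)\\ \cO_C(3j+2)&0\end{pmatrix}.$$
With $N=M^2-\tau_1M+\tau_2$, the section $Q=\left(\begin{smallmatrix}0&M\\N&0\end{smallmatrix}\right)$ of $\cH^1$ satisfies $Q^2=F\Id$. So $dh=Qh-(-1)^{\deg h}hQ$ is a differential and a graded derivation, and $\cK=\cI\cH$ is a subcomplex.

We have $d(\partial Q/\partial z_i)=(\partial F/\partial z_i)\Id$. Thus for every local section $g$ of the Jacobian ideal $\mathfrak j=(\partial F/\partial z_i)_i$ there is a local section $h_g$ of $\cH^{-1}$ with $dh_g=g\Id$, and
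\begin{equation}\label{homotopy}
g\omega=d(h_g\omega)\qquad\text{whenever }d\omega=0.
\end{equation}
So the cohomology sheaves of $\cK$ are quasi-coherent modules on the scheme defined by $\mathfrak j$. This scheme is proper over $B$ with finite closed fibre, hence finite over $B$ and affine. The cohomology sheaves therefore have no higher cohomology.

\emph{Step 2: a global section of $\cK^2$ that is locally a coboundary is a coboundary.} We first claim that
\begin{equation}\label{onto}
d\colon H^i(\cK^{-i})\longrightarrow H^i(\cK^{1-i})\quad\text{is onto for }1\le i\le n.
\end{equation}
For $n\ge3$ we have $H^1(\cI(j))=0$, $H^2(\cI(j))=C\otimes H^1(\cO_\Lambda(j))$ and $H^i(\cI(j))=H^i(\cO_C(j))$ for $i\ge3$. For $n=2$ we have $\cI=\cO_C(-1)$. The twists that occur in $\cK^{1-i}$ for $i=1,2,3,4$ are
$$(0,0),\qquad(-2,-1),\qquad(-3,-3),\qquad(-5,-4).$$
So the only nonzero groups in the targets are $H^2(\cI(-2))\cong C$ and, when $n=4$, $H^4(\cI(-5))\cong C$. Both sit in the upper right entry. The upper right entry of $d\diag(0,g)$ is $Mg$, and the coefficient of $z_0$ in $M$ is $1$. Hence a \v Cech class $a/(z_0z_1\cdots)$ is the image of $a/(z_0^2z_1\cdots)$. This proves \eqref{onto}.

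Let $\cZ^j\subset\cK^j$ be the sheaf of cocycles. We show by descending induction that $H^i(\cZ^{2-i})=0$ for $i\ge1$. This is clear for $i>n$. In
$$H^i(\cK^{1-i})\longrightarrow H^i(d\cK^{1-i})\longrightarrow H^i(\cZ^{2-i})$$
the first map is onto because $H^{i+1}(\cZ^{1-i})=0$, and the second is onto by Step~1. The composite is zero by \eqref{onto} and $d^2=0$. This completes the induction. In particular $H^1(\cZ^1)=0$, so $H^0(\cK^1)\to H^0(d\cK^1)$ is onto.

\emph{Step 3: a solution of \eqref{lift}.} Over $T$ we have $Q^2=(F+R)\Id$. Applying $\partial$ and passing to $C$, we find that
$$\omega:=(\partial R)\Id=d(\partial Q)-(\partial F)\Id$$
is a cocycle. By \eqref{orders} it is a section of $\cI^2\cH^2$. We check at each closed point of $\PP^n_B$ that it is a coboundary in $\cK$. These points lie in the closed fibre. At a nonsingular point we use \eqref{homotopy} with $g=1$. At a singular point outside $\Lambda$ we have $\cK=\cH$, and $\partial F\in\mathfrak j$ by triviality and Euler's formula. So \eqref{homotopy} applies again.

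There remains the node $p$ in case (b). In the chart $z_1=1$ the derivatives of $F_0-s^2\Delta$ lie in $\mathfrak a=(s^2,z_0,x)$. Modulo $(s,z_0,x)\mathfrak a$, the derivative by $z_1$ is $-3\Delta(p)s^2$, and the others are $2z_0$ and $-2x_i$ plus multiples of $s^2$. By Nakayama's lemma $\mathfrak j=\mathfrak a$ at $p$. Thus \eqref{homotopy} holds for each $g=x_i$, and the $x_i$ form a regular sequence on the stalks of $\cH$.

These two properties imply that a cocycle $\omega\in I^2\cH_p$ lies in $d(I\cH_p)$. We use induction on the number $l$ of generators of $I$, the case $l=0$ being trivial. Let $I'=(x_1,\ldots,x_{l-1})$. The inductive hypothesis for $\cH_p/x_l\cH_p$ gives $h'\in I'\cH_p$ with $\omega-dh'=x_l\omega'$ for some $\omega'$. The left side lies in $(I'+(x_l^2))\cH_p$. By regularity $\omega'\in I\cH_p$ and $d\omega'=0$. Hence $\omega=d(h'+h_{x_l}\omega')$, as required.

By Step 2, $-\omega=d\left(\begin{smallmatrix}0&V\\V'&0\end{smallmatrix}\right)$, where $V$ is a global section of $\cI(1)$, that is, a linear form in $x$. The upper left entry reads $VN+MV'=-\partial R$. Since $R=MN-F$, we have $R'[V]=VN+MN'[V]$, and so
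$$\partial R+R'[V]=M(N'[V]-V').$$
The left side does not involve $z_0$, whereas $M$ is monic of degree one in $z_0$. So both sides vanish and \eqref{lift} holds. Replacing $V$ by $(V+V^*)/2$ we may assume that $V$ is self-adjoint.

\emph{Step 4: removing the diagonal blocks.} By \eqref{expand} and \eqref{orders}, equation \eqref{lift} modulo $I^2$ gives
$$\prod_{i\ne j}(\lambda_j-\lambda_i)\,V_{jj}=0.$$
In case (a) we are done. In case (b) we get $V_{33}=0$ and $sD=0$, where $D=V_{11}+V_{22}$. The $(1,2)$ block of \eqref{lift} modulo $I^3$ gives
$$(\lambda_1-\lambda_3)V_{11}Y_{12}+(\lambda_2-\lambda_3)Y_{12}V_{22}=0,$$
and therefore $V_{11}Y_{12}+Y_{12}V_{22}=0$. Together with its adjoint this says
\begin{equation}\label{deriv}
D\xi+\xi D=0,\qquad\text{where }\xi=Y_{12}+Y_{21}.
\end{equation}
Put $\Theta=\Pi_1+\Pi_2$. The blocks $(1,1)$ and $(2,2)$ of \eqref{expand} show that $\xi^2\equiv|x|^2\Theta\pmod s$. So $U=\{a\in\Theta C\Theta: sa=0\}$ is a bimodule over the real Clifford algebra of $|x|^2$, whose generators act by the coefficients of $\xi$. By \eqref{deriv}, sending these generators to the coefficients of $D$ defines a derivation with values in $U$. The Clifford algebra is semisimple and finite-dimensional over $\RR$, so this derivation is inner. Thus $D=[g,\xi]$ with $g\in U$. Since $D$ and $\xi$ are self-adjoint, we can take $g^*=-g$.

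Now $[g,L]=0$, because $s$ divides $\ell_1-\ell_2$. So $[g,M]=[g,Y]$ is self-adjoint and linear in $x$, and its diagonal blocks are those of $V$. Finally $R'[[g,M]]=[g,R]=0$ in $C[z]$. Hence $V-[g,M]$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deform}]
Lift $V$ to a self-adjoint element of $T[z]$ that is linear in $x$ and has $V_{jj}=0$. It is a noncommutative polynomial in the generators. Each coefficient of $\partial R+R'[V]$ is a finite sum of terms $aR_\alpha b$, where $a,b\in T$ and $R_\alpha$ is a coefficient of $R$. Only finitely many power series occur here, and they all converge on some interval $|s|\le s_0$.

Fix projections $\Pi_j$ in a $C^*$-algebra and consider the differential equation
$$dY/ds=V(s,\Pi,Y)$$
in the Banach space of self-adjoint $Y$ with $Y_{jj}=0$. Along a solution $dR/ds=\partial R+R'[V]$. So the coefficients of $R$ satisfy a homogeneous linear differential equation, and if they vanish for one value of $s$ they vanish for all. Such a solution is bounded, by the bound on the norm of a pencil, and hence exists on the whole interval. The flow thus gives a bijection between the framed pencils at $0$ and at $s$. By uniqueness of solutions it commutes with homomorphisms of $C^*$-algebras. Therefore the two universal algebras are isomorphic, and Lemma~\ref{frames} finishes the proof.
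\end{proof}

\section{Cubic surfaces without real singular points}

\begin{lemma}\label{smooth}
For fixed $n\in\{2,3,4\}$, all smooth hyperbolic cubics in $\PP^n$ have isomorphic algebras $\cA_F$.
\end{lemma}

\begin{proof}
We may assume that $e$ is the same for all of them. A singular member of the open connected set in (H3) has at least two singular points, since none is real. Two given singular points impose $2(n+1)$ independent conditions on a cubic, and they vary with $2n$ parameters. So the singular members lie in a subvariety of codimension at least $2$. Any two smooth members are therefore joined by a polygonal path of smooth members, and Theorem~\ref{deform}(a) applies at each point of the path.
\end{proof}

Let $F_0$ be an irreducible hyperbolic cubic surface with a real node $p$. In Section~\ref{realsing} we found $\cA_{F_0}\cong\M_3(\cB(f))$, with the Clifford system \eqref{pauli} in the lower right corner. A symmetry that anticommutes with $\sigma_1$ and $\sigma_2$ has the form
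\begin{equation}\label{sigma}
\Sigma=\begin{pmatrix}0&J\\-J&0\end{pmatrix},\qquad J^*=-J,\quad J^2=-1.
\end{equation}
Hence
\begin{equation}\label{addone}
\cA_{F_0}\langle p\rangle\cong\M_3(\cB(f)*\cB_1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{algebra}{\rm(i)}]
By Proposition~\ref{real} we may assume that $S$ has no real singular point.

Suppose first that $S$ is smooth. Take $F_0=t(uv-w^2)+c$ with $c(e)=1$ and $f=\prod_{j=1}^3(\zeta^2+j)$, in the notation of Section~\ref{realsing}. A scalar solution of $G^*G=f$ gives a definite representation, so $F_0$ is hyperbolic. Its only singular point is the node. For small $\eps>0$ the surface $F_0-\eps t^3$ is smooth, and by Theorem~\ref{deform}(b) and \eqref{addone} its algebra is $\M_3(\cB_1^{*4})$. This algebra has matrix representations, so the surface is hyperbolic. Now apply Lemma~\ref{smooth}.

Suppose next that $S$ has a nonreal singular point $P$. The real line through $P$ and $\overline P$ lies on $S$. Choose real coordinates $u,v,w_1,w_2$ such that this line is $u=v=0$ and, with $w=w_1+iw_2$, the two points are given on it by $w\overline w=0$. The part of $F$ of degree two in $w_1,w_2$ is $|w|^2$ times a linear form in $u,v$. This form is nonzero, since the line is not singular, and we take it to be $-v$. After adding a linear form in $u,v$ to $w$ and rotating $w$, we get
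$$F=-v|w|^2+2\beta u^2w_1+c(u,v),\qquad\beta\ge0.$$
Equivalently,
\begin{equation}\label{quartic}
vF=g(u,v)-|vw-\beta u^2|^2,\qquad g=vc+\beta^2u^4.
\end{equation}
If $\beta=0$, the coefficient of $u^3$ in $c$ is nonzero, as $F$ is irreducible. Differentiation shows that $P$ and $\overline P$ are the only singular points on the plane $v=0$. They have type $A_1$ if $\beta>0$ and type $A_2$ if $\beta=0$. The singular points with $v=1$ correspond to the multiple roots of $g(u,1)$.

By (H2) the boundary of the cone in (H1) defines a connected component of $S(\RR)$ that contains no line. The plane $v=0$ meets $S$ in real lines, so this component is a compact subset of the chart $v=1$. By \eqref{quartic}, $g(u,1)$ is then positive on a bounded interval between two roots $a_2<a_3$. The real roots are simple. The polynomial $g(u,1)$ is a quartic with positive leading coefficient or a cubic, and after changing the sign of $u$ if necessary it is positive near $-\infty$. So it has a root $a_1<a_2$, and in the quartic case also a root $a_4>a_3$. Thus all its roots are real and simple, and $P,\overline P$ are the only singular points of $S$.

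Write $g=(u-a_1v)(u-a_2v)g_1$, put $a_0=(a_1+a_2)/2$, and define $F_\eps$ by \eqref{quartic} with $g$ replaced by
$$\big((u-a_0v)^2-\eps v^2\big)g_1,\qquad0\le\eps\le(a_2-a_1)^2/4.$$
Then $F_\eps=F_0-\eps\Delta$ with $\Delta=vg_1$, and the last member is $F$. Take $e$ with $v=1$, $a_2<u<a_3$ and $w=\beta u^2$. For every $\eps$ it lies in a bounded component of $\{F_\eps\ne0\}$ in the chart $v=1$. So each real line through $e$ meets the surface in two, and hence in three, real points. All the $F_\eps$ are therefore hyperbolic with respect to $e$.

The singular points of $F_\eps$ are $P$ and $\overline P$, of constant type, together with one real node $p$ at $u=a_0$ when $\eps=0$. We have
$$\partial F_\eps/\partial w-\partial F_\eps/\partial\overline w=v(w-\overline w),$$
and $w-\overline w$ is a unit at $P$ and $\overline P$. So $v$, and with it $\Delta$, lies in the Jacobian ideal there, for every value of $\eps$. Also $\Delta(p)\neq0$. It is positive when $p$ is scaled as usual, since otherwise $p$ would have nonreal eigenvalues for small $\eps>0$. By Proposition~\ref{real}, $\cA_{F_0}\cong\M_3(\cB_m*\cB_1^{*(3-m)})$. Theorem~\ref{deform}(b) at $\eps=0$, formula \eqref{addone}, and Theorem~\ref{deform}(a) at the other values of $\eps$ give $\cA_F\cong\M_3(\cB_m*\cB_1^{*(4-m)})$.
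\end{proof}

This completes the proof of Theorem~\ref{thm1}.

\begin{remark}\label{cones}
If $S$ is an irreducible hyperbolic cone, every $F$-pencil vanishes at the vertex, and we are left with a plane cubic. If it is singular, the rank $2$ case of Section~\ref{realsing} applies with $\gamma_1=\gamma_2=0$ and gives $\cA_F\cong\M_3(\RR)$. Each power of $F$ then has exactly one definite representation. At the node, a symmetry that anticommutes with $\sigma_1=\diag(1,-1)$ is given by an arbitrary unitary. So Theorem~\ref{deform}(b) and Lemma~\ref{smooth} give $\cA_F\cong\M_3(C^*(\ZZ))$ for a smooth plane cubic, and $\cD_r(F,\KK)$ is the space of conjugacy classes of unitaries in $\M_r(\KK)$. For $r=1$ this agrees with \cite{vinnikov}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{count}]
Over $\CC$ each $J_i$ ranges over a disjoint union of $r+1$ Grassmannians, and $U(r)$ is connected. For $G$ we have $\det G=(\zeta-i)^d(\zeta+i)^{mr-d}$. The integer $d$ is locally constant, and diagonal $G$ realize all values $0\le d\le mr$. We show that the $G$ with a given $d$ form a connected set.

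If $m\geq1$, then $G(-i)^*G(i)=0$. Let $J$ be $i$ on $\ran G(i)$ and $-i$ on its orthogonal complement. Then $(\zeta-J)G$ is divisible by $\zeta^2+1$, so $\zeta+J$ is a left factor of $G$. By induction $G$ is a product of $m$ such factors. The products whose factors have prescribed signatures form a connected set, which contains products of diagonal factors. Exchanging entries in the same position between two diagonal factors does not change the product. Such exchanges connect all sequences of signatures with the same $d$. This gives $(mr+1)(r+1)^k$ components, and for $r=1$ each is a point.

Over $\RR$ the matrices $J$ exist only for even $r$. They form two orbits of $SO(r)$, which a reflection interchanges, so a smooth surface gives $2^4/2=8$ components. Over $\HH$ they form one orbit of the connected group $Sp(r)$.
\end{proof}

\section{Smooth cubic threefolds}

We start from one of the five-nodal cubics; compare \cite{netzer} for their quaternionic representations. Let
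$$F^{(0)}=\sum_{0\le i<j<l\le4}z_iz_jz_l,\qquad e=(1,1,1,0,0).$$
Write $E_1,E_2$ for the first two elementary symmetric polynomials. The derivatives of $F^{(0)}$ are $E_2-z_iE_1+z_i^2$ and their sum is $3E_2$. At a singular point each $z_i$ is therefore $0$ or $E_1$. So the singular points are the five coordinate points $p_0,\ldots,p_4$, and they are nodes. The nonzero eigenvalue of $p_i$ is $1$ for $i\le2$ and $3$ for $i=3,4$.

\begin{lemma}\label{base}
$\cA_{F^{(0)}}\cong\M_3(\HH)$.
\end{lemma}

\begin{proof}
A pencil has the form $M=D+z_3P+z_4P'$, where $D=\sum_{i\le2}z_i\Pi_i$, the $\Pi_i$ are projections with sum $1$, and $P,P'\geq0$. Put $y_i=1/z_i$ and $\eta=y_0+y_1+y_2$. On $z_4=0$ we have $F^{(0)}=z_0z_1z_2(1+z_3\eta)$. So for $z_0,z_1,z_2>0$ the spectrum of $D^{-1/2}PD^{-1/2}$ lies in $\{0,\eta\}$. Hence $PD^{-1}P=\eta P$, that is, $P\Pi_iP=P$ for each $i$. The elements $\Pi_iP\Pi_j$ therefore multiply like matrix units.

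The projection $\Pi'=\Pi_i-\Pi_iP\Pi_i$ satisfies $\Pi'P\Pi'=0$. So $P\Pi'=0$, and $M\Pi'=z_i\Pi'$ on $z_4=0$. Since $M$ is invertible at some point with $z_i=z_4=0$, we get $\Pi'=0$. Thus $\cA_{F^{(0)}}=\M_3(\cC)$ for some $\cC$, and all entries of $P$ are $1$. The same argument applied to $P'$ gives $P'=(u_i^*u_j)$ with unitaries $u_0=1,u_1,u_2$, which generate $\cC$.

Suppose that all $z_i\ne0$. Then $M=D+V^*\diag(z_3,z_4)V$, where $V$ has rows $(1,1,1)$ and $(u_0,u_1,u_2)$. So $M$ is invertible if and only if
$$K=\diag(y_3,y_4)+VD^{-1}V^*=\begin{pmatrix}y_3+\eta&U^*\\U&y_4+\eta\end{pmatrix},\qquad U=\sum_{i\le2}y_iu_i,$$
is invertible. On the other hand,
$$F^{(0)}=z_0\cdots z_4\big((y_3+\eta)(y_4+\eta)-\kappa\big),\qquad\kappa=\sum_{0\le i\le j\le2}y_iy_j.$$
By Lemma~\ref{pencil}(c), $U^*U=\kappa$. The form $\kappa$ is positive definite. In suitable orthonormal coordinates for it, $U=y_0'+y_1'\mathbf i+y_2'\mathbf j$, where $\mathbf i,\mathbf j$ are anticommuting skew-adjoint unitaries. So $\cC$ is a quotient of $\HH$. Conversely, define $U$ by this formula in $\HH\subset\M_2(\CC)$. Then the complex $6\times6$ matrix $M$ has determinant $(z_0\cdots z_4)^2\det K=(F^{(0)})^2$, so it is an $F^{(0)}$-pencil.
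\end{proof}

At each node the projection $\Theta\in\M_3(\HH)$ has quaternionic rank $2$. By \eqref{sigma}, the Clifford system is unitarily conjugate to the \emph{standard} one, in which $\Theta=\diag(0,1,1)$, the symmetries $\sigma_1,\sigma_2$ are as in \eqref{pauli}, and $\sigma_3=\left(\begin{smallmatrix}0&\mathbf i\\-\mathbf i&0\end{smallmatrix}\right)$.

\begin{proof}[Proof of Theorem~\ref{algebra}{\rm(ii)}]
We smooth the nodes one at a time. Put $F^{(j+1)}=F^{(j)}-\eps_jz_j^3$ for $j=0,\ldots,4$, choosing each $\eps_j>0$ sufficiently small in turn. We prove the following by induction:
\begin{itemize}
\item the singular points of $F^{(j)}$ are the nodes $p_j,\ldots,p_4$;
\item $\cA_{F^{(j)}}\cong\M_3(\HH)\otimes\cT^{*j}$;
\item the Clifford system at each of these nodes is unitarily conjugate to the standard one.
\end{itemize}
The first two statements imply that $F^{(j)}$ is irreducible and hyperbolic. The case $j=0$ is done above.

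Consider the family $F^{(j)}-\eps z_j^3$. Near each node the affine equation has a single critical point, the node itself. At $p_j$ its critical value is $-\eps$. At $p_i$, $i>j$, the node and its tangent cone are unchanged. This gives the first statement for $j+1$. By Nakayama's lemma the Jacobian ideal of the family at $p_i$ is generated by the $z_l$ with $l\ne i$. It contains $z_j^3$, so the family is trivial at $p_i$. Theorem~\ref{deform}(b) gives $\cA_{F^{(j+1)}}\cong\cA_{F^{(j)}}\langle p_j\rangle$.

To compute this algebra we may take the Clifford system at $p_j$ to be standard. Any $C^*$-algebra that contains $\M_3(\HH)$ unitally is the tensor product of $\M_3(\HH)$ and its commutant. The new generator $\Sigma$ has the form \eqref{sigma}, and it anticommutes with $\sigma_3$ if and only if $J$ anticommutes with $\mathbf i$. Thus $J=\mathbf j\otimes a+\mathbf k\otimes b$ with $a,b$ in the commutant. The condition $J^*=-J$ says that $a,b$ are self-adjoint, and
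$$J^2=-1\otimes(a^2+b^2)+\mathbf i\otimes(ab-ba).$$
So $J^2=-1$ means that $ab=ba$ and $a^2+b^2=1$. Adjoining $\Sigma$ therefore adds one free factor $\cT$, which proves the second statement.

By the last sentence of Theorem~\ref{deform}, the Clifford system at $p_i$, $i>j$, depends continuously on $\eps\ge0$. A Clifford system is a homomorphism from a fixed finite-dimensional $C^*$-algebra. Two such homomorphisms $\pi,\pi'$ that are close in norm are unitarily conjugate: the average of $\pi'(u)\pi(u)^*$ over the unitary group is an invertible intertwiner, and we take its polar part. This proves the third statement.

The form $F^{(5)}$ is smooth and hyperbolic, and its algebra is $\M_3(\HH)\otimes\cT^{*5}$. Lemma~\ref{smooth} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKSSS} G. Blekherman, M. Kummer, R. Sanyal, K. Shu and S. Sun, \emph{Linear principal minor polynomials: hyperbolic determinantal inequalities and spectral containment}, arXiv:2112.13321.

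\bibitem{BW} J. W. Bruce and C. T. C. Wall, \emph{On the classification of cubic surfaces}, J. London Math. Soc. (2) 19 (1979), 245--256.

\bibitem{BK} A. Buckley and T. Ko\v sir, \emph{Determinantal representations of smooth cubic surfaces}, Geom. Dedicata 125 (2007), 115--140.

\bibitem{CH} M. Casanellas and R. Hartshorne, \emph{Stable Ulrich bundles}, arXiv:1102.0878.

\bibitem{dolgachev} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{eisenbud} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem{garding} L. G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem{HK} C. Hanselka and M. Kummer, \emph{Positive Ulrich sheaves}, arXiv:2008.00201.

\bibitem{kummer} M. Kummer, \emph{On the connectivity of the hyperbolicity region of irreducible polynomials}, Adv. Geom. 19 (2019), 231--233.

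\bibitem{LMS} M. Lahoz, E. Macr\`\i\ and P. Stellari, \emph{Arithmetically Cohen--Macaulay bundles on cubic threefolds}, arXiv:1502.02257.

\bibitem{LP} A. Leykin and D. Plaumann, \emph{Determinantal representations of hyperbolic curves via polynomial homotopy continuation}, Math. Comp. 86 (2017), 2877--2888.

\bibitem{netzer} T. Netzer, \emph{Clifford realizations of hyperbolic cubics}, arXiv:2609.12957.

\bibitem{NT} T. Netzer and A. Thom, \emph{Polynomials with and without determinantal representations}, Linear Algebra Appl. 437 (2012), 1579--1595.

\bibitem{nuij} W. Nuij, \emph{A note on hyperbolic polynomials}, Math. Scand. 23 (1968), 69--72.

\bibitem{saunderson} J. Saunderson, \emph{Certifying polynomial nonnegativity via hyperbolic optimization}, arXiv:1904.00491.

\bibitem{vinnikov} V. Vinnikov, \emph{Self-adjoint determinantal representations of real plane curves}, Math. Ann. 296 (1993), 453--479.

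\end{thebibliography}

\end{document}
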